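\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fk}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Adm}{\mathrm{Adm}(\mu)}
\newcommand{\Admn}{\mathrm{Adm}(\mu)^{(0)}}
\newcommand{\KR}[1]{\calA_{I,#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Components of the supersingular locus]{On the dimensions of the irreducible components of the supersingular locus with Iwahori level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

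\begin{abstract}
We study the supersingular locus in the moduli space of abelian varieties of dimension $g$ with Iwahori level structure. For $g\geq3$ its smallest irreducible components have dimension $\lfloor g^2/4\rfloor+1$, and every integer from there up to $g^2/2-2g^{3/2}$ is the dimension of a component. As the locus has dimension at most $g^2/2$, asymptotically all possible dimensions occur. The construction applies to all Newton strata of $p$-rank $0$, in every characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, let $\fk$ be an algebraic closure of $\mathbb F_p$ and let $g\geq2$. We write $\calA_g$ for the moduli space of principally polarized $g$-dimensional abelian varieties over $\fk$, and $\calA_I$ for its analogue with Iwahori level structure at $p$. Their supersingular loci are $\calS_g$ and $\calS_I$.

By Li and Oort \cite{LO}, every irreducible component of $\calS_g$ has dimension $\lfloor g^2/4\rfloor$. The locus $\calS_I$ behaves differently. G\"ortz and Yu \cite{GY1,GY2} show that $\dim\calS_I\leq\lfloor g^2/2\rfloor$, with equality for even $g$. They also describe the Kottwitz-Rapoport (KR) strata contained in $\calS_I$, of which $\lfloor g/2\rfloor+1$ are maximal. To find further components one has to intersect $\calS_I$ with KR strata that are not supersingular. Hartwig \cite{Ha} computes the dimensions of these intersections for $g=3$. Hamacher \cite{Ham} treats the $p$-rank strata of $\calA_I$. He and Yu \cite{HY} compute the top dimension in the group theoretic analogue, for sufficiently regular cocharacters.

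We are concerned with the components of all dimensions, for arbitrary $g$.

\begin{thm}[Section \ref{secss}]\label{thmA}
Let $g\geq3$.
\begin{enumerate}
\item The smallest dimension of an irreducible component of $\calS_I$ is $\lfloor g^2/4\rfloor+1$.
\item Every integer $d$ with
\[
\lfloor g^2/4\rfloor<d\leq g^2/2-2g^{3/2}
\]
is the dimension of an irreducible component of $\calS_I$. In particular the number of different dimensions of components is $g^2/4+O(g^{3/2})$.
\item The number of prime-to-$p$ Hecke orbits of irreducible components of $\calS_I$ is at least $C\cdot1.83^g$, for an absolute constant $C>0$.
\end{enumerate}
\end{thm}

This rests on an exact formula, valid for other Newton strata as well. For a symmetric Newton polygon $\zeta$ let $\calN_\zeta\subset\calA_I$ be the locus with Newton polygon equal to $\zeta$, and put
\[
d(\zeta)=\sum_{s=1}^g\bigl(s-\lceil\zeta(s)\rceil\bigr).
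\]
By Oort \cite{Oo3}, $d(\zeta)$ is the dimension of the corresponding stratum in $\calA_g$.

Let $m=(m_1\geq m_2\geq\cdots)$ be a partition with $1\leq\sum m_t\leq g/2$, and let $r_1\geq\cdots\geq r_k>0$ be the conjugate partition. Put
\begin{equation}\label{defh}
h_1=g-2(r_2+\cdots+r_k),\qquad h_i=2r_i\quad(2\leq i\leq k).
\end{equation}
Then $h_1\geq\cdots\geq h_k\geq2$ and $\sum h_i=g$. Let $\xi_m$ be the polygon in which each $i$ contributes $h_i$ slopes $1/h_i$ and $h_i$ slopes $1-1/h_i$.

\begin{thm}[Section \ref{seccomp}]\label{thmB}
For every such $m$ and every $\zeta$ lying on or above $\xi_m$, the stratum $\calN_\zeta$ has an irreducible component of dimension
\[
d(\zeta)+\sum_t m_t^2 .
\]
\end{thm}

\begin{thm}[Section \ref{secmin}]\label{thmC}
Let $g\geq3$ and let $\zeta$ have $p$-rank $0$. The smallest dimension of an irreducible component of $\calN_\zeta$ is $d(\zeta)+1$.
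\end{thm}

For small $g$, Theorem \ref{thmB} gives components of $\calS_I$ of the following dimensions.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$g$&$\dim\calS_g$&dimensions obtained\\
\hline\hline
3&2&3\\ \hline
4&4&5, 6, 8\\ \hline
5&6&7, 8, 10\\ \hline
6&9&10, 11, 12, 13, 14, 18\\ \hline
7&12&13, 14, 15, 16, 17, 21\\ \hline
8&16&17, 18, 19, 20, 21, 22, 24, 25, 26, 32\\ \hline
\end{tabular}
\end{center}

For the proof we attach to certain plane forests a KR stratum which is open in the $p$-rank $0$ locus. Purity bounds the dimension of its Newton strata from below. In its closure we find a KR stratum whose permutation is a single cycle. There we compute all Newton polygons in an explicit family, and this bounds the dimension of one component from above. The two bounds agree, and the equality can be carried up the Bruhat order one step at a time.

The family is modelled on Oort's Cayley-Hamilton method \cite{Oo2}. Matching a purity bound with an upper bound is the idea behind the cordial elements of Mili\'cevi\'c and Viehmann \cite{MV}, and elements with a Coxeter finite part are studied by He, Nie and Yu \cite{HNY}. Our forests are suggested by the relation between bounded affine permutations, positroids and non-crossing partitions \cite{KLS,ARW}.

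We do not classify all components of $\calS_I$, and we do not determine exactly which dimensions above $g^2/2-2g^{3/2}$ occur. The comparison with the function field case proposed at the end of \cite{Ha} is not settled here either.

\section{Notation}

\subsection{Moduli spaces}

We put $n=2g$. The space $\calA_I$ classifies chains $A_0\to\cdots\to A_g$ of isogenies of degree $p$, with principal polarizations $\lambda_0$ and $\lambda_g$ such that $\lambda_g$ pulls back to $p\lambda_0$. A symplectic level-$N$-structure is understood, where $N\geq3$ is prime to $p$. The space has pure dimension $g(g+1)/2$. Its $p$-rank $0$ locus is $\calA_I^{(0)}$. Subsets carry their reduced structure.

\subsection{Newton polygons}

A Newton polygon is regarded as a convex function on $[0,n]$ with $\zeta(0)=0$ and integral break points. All our polygons are symmetric, so $\zeta(n-s)=\zeta(s)+g-s$. Inequalities between polygons are meant pointwise. Polygons go up under specialization \cite{Ka}.

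A polygon is the lower convex hull of the lattice points on or above it. Hence $\zeta\geq\xi$ and $\zeta\neq\xi$ imply $d(\zeta)<d(\xi)$. The supersingular polygon $s\mapsto s/2$ has $d=\lfloor g^2/4\rfloor$. The lowest polygon of $p$-rank $0$ is $\xi_{(1)}$, with slopes $1/g$ and $1-1/g$, and $d(\xi_{(1)})=\binom g2$.

\subsection{Group theoretic notation}\label{secgroup}

Let $L=W(\fk)[1/p]$, with Frobenius $\sigma$. We extend the standard basis of $L^n$ to a family $(e_j)_{j\in\ZZ}$ by $e_{j+n}=pe_j$. We use the alternating form with $\langle e_j,e_{n+1-j}\rangle=1$ for $1\leq j\leq g$, all other pairs of basis vectors being orthogonal. Let $\Lambda_i$ be the lattice spanned by the $e_j$ with $j>i$. Then $\Lambda_i^\vee=\Lambda_{-i}$. The stabilizer of all $\Lambda_i$ in $\mathrm{GSp}_{2g}(L)$ is the Iwahori subgroup $I$.

The affine Weyl group $W_a$ consists of the bijections $w$ of $\ZZ$ with $w(j+n)=w(j)+n$ and $w(1-j)=1-w(j)$. For $0\leq i\leq g$, the simple reflection $s_i$ exchanges $j$ and $j+1$ for all $j\equiv\pm i\bmod n$. Let $\tau(j)=j+g$. Every $x\in W_a\tau$ satisfies
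\begin{equation}\label{sym}
x(1-j)=n+1-x(j).
\end{equation}
It has a representative $\dot x$ of multiplier $p$ with $\dot xe_j=\pm e_{x(j)}$.

An inversion of $x$ is a pair $i<j$ with $x(i)>x(j)$, taken up to simultaneous translation by $n$. We call it symmetric if $i+j\equiv1\bmod n$. A long root of $\mathrm{Sp}_{2g}$ comes from one root of $\mathrm{GL}_{2g}$ and a short root from two, so
\begin{equation}\label{length}
2\ell(x)=\#\{\text{inversions}\}+\#\{\text{symmetric inversions}\}.
\end{equation}
By \cite{KR}, the admissible set $\Adm$ consists of the $x\in W_a\tau$ with $j\leq x(j)\leq j+n$ for all $j$. Let $\Admn$ be the subset where all these inequalities are strict.

\section{The KR and the Newton stratification}

Here we collect the known results that we need.

\subsection{The KR stratification}

We use covariant Dieudonn\'e theory. The chain of Dieudonn\'e modules of a geometric point of $\calA_I$ can be identified with $\Lambda_0\subset\Lambda_{-1}\subset\cdots\subset\Lambda_{-g}$, compatibly with the pairing. Frobenius then becomes $b\sigma$ with $b\in I\dot xI$, for a unique $x\in\Adm$. The points with given $x$ form the KR stratum $\KR{x}$. Using Verschiebung in place of Frobenius, as in \cite{Ha}, changes the labels but not the strata.

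\begin{prop}\label{KRprop}
Let $x\in\Adm$.
\begin{enumerate}
\item $\KR{x}$ is smooth of pure dimension $\ell(x)$. Its closure is the union of the $\KR{y}$ with $y\leq x$.
\item $\calA_I^{(0)}$ is the union of the strata indexed by $\Admn$.
\item If $y<x$ and $\ell(y)=\ell(x)-1$, then $\KR{y}\cup\KR{x}$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2) see \cite{NG} and \cite[Section 2.5]{GY2}. By the local model diagram, (3) reduces to the same statement for two Schubert cells in the affine flag variety of $\mathrm{Sp}_{2g}$. Schubert varieties are normal \cite{Fa}, so their singular loci are unions of cells of codimension at least $2$.
\end{proof}

\subsection{Purity}

The purity theorem of de Jong and Oort \cite[Theorem 4.1]{dJO} says that, on an irreducible variety, the locus where the Newton polygon differs from the generic one is empty or of pure codimension $1$. The same holds for the $p$-rank \cite{Oo1}.

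\begin{lem}\label{purity}
Let $X\subset\calA_I$ be irreducible and locally closed, with generic Newton polygon $\xi$. Every irreducible component $Z$ of $X\cap\calN_\zeta$ satisfies
\[
\dim Z\geq\dim X-d(\xi)+d(\zeta).
\]
\end{lem}

\begin{proof}
If $\zeta=\xi$, then $Z$ is open in $X$. Otherwise $Z$ lies in an irreducible closed $X'\subset X$ of codimension $1$, whose generic polygon $\xi'$ has $d(\xi')\leq d(\xi)-1$. As $Z$ is a component of $X'\cap\calN_\zeta$, we conclude by induction on $\dim X$.
\end{proof}

\section{Forests and their KR strata}\label{secforest}

\begin{defn}
A \emph{forest} of height $k$ consists of sets $\calT_1,\ldots,\calT_k$ of integer intervals in $[1,g]$, called the intervals of \emph{level} $1,\ldots,k$, such that
\begin{itemize}
\item $\calT_k$ is a partition of $[1,g]$,
\item for $i\geq2$, the set $\calT_{i-1}$ is obtained by partitioning $[a+1,b-1]$ into one or more intervals, for each $[a,b]\in\calT_i$,
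\item every interval has at least two elements.
\end{itemize}
The intervals of level $1$ are the \emph{leaves}. Each leaf with at least three elements is coloured white or black. A leaf with two elements has both colours.
\end{defn}

Put $r_i=\#\calT_i$. Then $r_1\geq\cdots\geq r_k$ and $\sum r_i\leq g/2$. The conjugate partition $m$ is the \emph{shape} of the forest. Every partition with $1\leq\sum m_t\leq g/2$ is a shape: take a plane forest with $r_i$ vertices on level $i$, and put the $g-2\sum r_i$ surplus elements into one leaf. We define $h_i$ by \eqref{defh} and put $H_i=h_1+\cdots+h_i$.

We extend the forest to $\ZZ$ by the translations by $n\ZZ$ and by the reflection $j\mapsto1-j$, which is to exchange the colours. Each interval then lies in one \emph{half period} $[qg+1,(q+1)g]$. Define $x:\ZZ\to\ZZ$ as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
interval $[a,b]$&forward positions&backward positions\\
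\hline\hline
level $\geq2$&$x(a)=b$&$x(b)=a+n$\\ \hline
white leaf&$x(j)=j+1$ for $a\leq j<b$&$x(b)=a+n$\\ \hline
black leaf&$x(a)=b$&$x(j)=j-1+n$ for $a<j\leq b$\\ \hline
\end{tabular}
\end{center}
Every integer occurs in this table for exactly one interval, whose level we call the level of that position. The map $x$ satisfies \eqref{sym}, so $x\in\Admn$. The reflection exchanges forward and backward positions. Modulo $n$ there are exactly $h_i$ forward positions of level $i$. We call $[j,x(j)]$ the \emph{arc} of $j$.

\begin{prop}\label{forest}
Let $x$ be attached to a forest of shape $m$.
\begin{enumerate}
\item $\KR{x}$ is open in $\calA_I^{(0)}$.
\item $\ell(x)=\binom g2+\sum_i r_i=d(\xi_m)+\sum_tm_t^2$.
\item Every point in the closure of $\KR{x}$ has Newton polygon $\geq\xi_m$.
\end{enumerate}
\end{prop}

\begin{prop}\label{cycle}
For $x$ as above there are $y\leq x$ and integers $z_0$ and $c$ such that the sequence $z_t=y^t(z_0)$, $t\in\ZZ$, has the following properties.
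\begin{enumerate}
\item We have $z_{t+g}=1-z_t+tn$, and $z_0,\ldots,z_{n-1}$ are distinct modulo $n$.
\item For every $1\leq s\leq g$ there is an $a_s$ with $a_s\leq c<a_s+s$ and
\[
z_{a_s+s}-z_{a_s}<\lceil\xi_m(s)\rceil\,n .
\]
\end{enumerate}
\end{prop}

\section{Proof of the results of Section \ref{secforest}}

For $H_{i-1}<s\leq H_i$ we have
\begin{equation}\label{xi}
\xi_m(s)=i+(s-H_i)/h_i,\qquad\lceil\xi_m(s)\rceil=i .
\end{equation}
The cycles of $x$ modulo $n$ will be called \emph{blocks}. They are the leaves and the pairs of end points of the other intervals. There are $2\sum r_i$ blocks.

\subsection{Proof of Proposition \ref{forest}(1)}

We have to show that $x$ is maximal in $\Admn$. Let $[a,b]$ be an interval of the forest. For $f\in\Admn$, the ranks of $F$ and $V$ on $\Lambda_{a-1}/\Lambda_b$ at a point of $\KR{f}$ are
\[
\rho_f=\#\{j\geq a\mid f(j)\leq b\},\qquad\rho'_f=\#\{j\leq b\mid f(j)\geq a+n\}.
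\]
Their sum is the number of $j\in[a,b]$ with $f(j)\in[a,b]+n\ZZ$. It is therefore at most $b-a+1$, and equality holds for $f=x$.

Now let $f\geq x$. Ranks do not increase under specialization, so $\rho_f=\rho_x$ and $\rho'_f=\rho'_x$. Thus, modulo $n$, the map $f$ preserves every interval of the forest, and hence every block. As $j<f(j)<j+n$, this gives $f=x$ on blocks with two elements. On a white leaf we have $\rho_f=b-a$, so $j<f(j)\leq b$ for all $a\leq j<b$. This forces $f(j)=j+1$, and then $f(b)=a+n$. The black leaves follow by \eqref{sym}.\qed

\subsection{Proof of Proposition \ref{forest}(2)}

An inversion is a pair of nested arcs. Suppose that the block $B$ has $\varphi_B$ forward and $\beta_B$ backward positions. Then $\varphi_B\beta_B=\#B-1$, and no two arcs of $B$ are nested. Two different blocks $B$ and $B'$ contribute $\varphi_B\beta_{B'}+\varphi_{B'}\beta_B$ inversions, as one sees in the two possible cases.
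\begin{itemize}
\item If their intervals are disjoint modulo $n$, each backward arc of one block contains exactly one translate of each forward arc of the other.
\item If $B=\{a,b\}$ and $B'\subset[a+1,b-1]$, the arc $[a,b]$ contains the forward arcs of $B'$, and $[b,a+n]$ lies in the backward arcs of $B'$.
\end{itemize}
In both cases there are no other nestings. So the number of inversions is
\[
g^2-\sum_B(\#B-1)=g^2-2g+2\sum r_i .
\]
A forward position and its reflection lie in different half periods modulo $n$. By the first case there are exactly $g$ symmetric inversions. Now \eqref{length} gives $\ell(x)=\binom g2+\sum r_i$.

By \eqref{xi} we have $d(\xi_m)=\binom g2-\sum(i-1)h_i$. Hence
\[
\ell(x)-d(\xi_m)=\sum_i(2i-1)r_i=\sum_tm_t^2 .
\]
This proves the claim.\qed

\subsection{Proof of Proposition \ref{forest}(3)}

It suffices to consider a point of $\KR{x}$. Let $\zeta$ be its polygon. We use a weighted form of Mazur's inequality.

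Let $\phi:\ZZ\to\mathbb R$ be non-decreasing with $\phi(j+n)=\phi(j)+1$, and put $\delta_j=\phi(x(j))-\phi(j)$. On $\bigwedge^sL^n$ consider the valuation
\[
\sum_{S\subset[1,n]}c_Se_S\longmapsto\min_S\Bigl(\ord_p c_S+\sum_{j\in S}\phi(j)\Bigr).
\]
It is invariant under $I$ and $\sigma$. So $\bigwedge^sF$ raises it by at least the sum of the $s$ smallest of $\delta_1,\ldots,\delta_n$. The smallest slope of $\bigwedge^sF$ is $\zeta(s)$. Hence for every real $\theta$
\begin{equation}\label{mazur}
\zeta(s)\geq s\theta-\sum_{j=1}^n\max(\theta-\delta_j,0).
\end{equation}

Fix a level $l$ and put $\theta=1/h_l$. In each forward arc of level $l$ we mark, periodically, one pair $\{q,q+1\}$ that lies inside a leaf. Let $\phi(q+1)-\phi(q)$ be $\theta$ for the marked pairs and $0$ for all others.
\begin{itemize}
\item Let $i\leq l$. Each marked pair lies in exactly one forward arc of level $i$, and each such arc lies in a forward arc of level $l$. So $h_l$ forward positions of level $i$ have $\delta_j=\theta$, and the other $h_i-h_l$ have $\delta_j=0$.
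\item A forward arc of level $i>l$ contains one of level $l$, so $\delta_j\geq\theta$.
\item A backward arc contains a whole half period, so $\delta_j\geq\theta$.
\end{itemize}
Thus \eqref{mazur} reads $\zeta(s)\geq l+(s-H_l)/h_l$. As $l$ is arbitrary, \eqref{xi} gives $\zeta\geq\xi_m$.\qed

\subsection{Proof of Proposition \ref{cycle}}

A \emph{layer} is an interval that reaches from the right end of a leaf to the left end of the next leaf. For some $l$, it consists of right ends of intervals of levels $1,\ldots,l$, followed by left ends of intervals of levels $l,\ldots,1$. The layers are pairwise disjoint.

The map $x^{-1}$ is decreasing on every layer. On the right ends and on the left ends this follows from the table, because the intervals are nested. In the middle it holds because two adjacent intervals have at most $n$ elements together. So $s_ix<x$ for every simple reflection that preserves all layers and fixes the other integers. Consequently $wx\leq x$ for every $w$ in the finite parabolic subgroup generated by these reflections.

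For $q\in\ZZ$ there is a layer with centre $qg+\frac12$. It involves all $k$ levels, and its right and left ends of level $i$ are
\[
R_i(q)=qg-k+i,\qquad L_i(q)=qg+1+k-i .
\]
Let $\iota_q=(1\,2)(3\,4)\cdots$ for odd $q$, and $\iota_q=(1)(2\,3)(4\,5)\cdots$ for even $q$. We define $w$ as follows.
\begin{itemize}
\item On the layer with centre $qg+\frac12$, it exchanges $R_i(q)$ and $L_{\iota_q(i)}(q)$. If $\iota_q(k)=k+1$, it fixes $R_k(q)$ and $L_k(q)$ instead.
\item It reverses every other layer and fixes all remaining integers.
\end{itemize}
This $w$ commutes with $j\mapsto1-j$ and with translation by $n$, so it lies in the parabolic subgroup above. Put $y=wx$. Then $y\leq x$.

The map $y$ sends a forward position of level $i$ to the next forward position of level $i$, except on reaching a layer with centre $qg+\frac12$. There it goes to $L_{\iota_q(i)}(q)$, where we read $L_{k+1}(q)=R_k(q)$. Hence the orbit of $L_1(0)$ passes in turn through
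\[
L_k(-k),\ \ldots,\ L_2(-2),\ L_1(-1),\ L_1(0),\ L_2(1),\ \ldots,\ L_{k+1}(k).
\]
Between $L_i(-i)$ and $L_{i+1}(i)$ it runs through two half periods of opposite parity on each of the levels $1,\ldots,i$. So this part of the orbit has $H_i$ steps, and its total displacement is
\begin{equation}\label{disp}
L_{i+1}(i)-L_i(-i)=in-1 .
\end{equation}

Put $z_0=L_k(-k)=1-kg$. Then $z_0,\ldots,z_{g-1}$ represent each forward position exactly once modulo $n$, and $z_g=kg=1-z_0$. By \eqref{sym} we get $z_{t+g}=1-z_t+tn$. Thus $z_g,\ldots,z_{n-1}$ represent the backward positions, and (1) holds.

Define $c$ by $z_c=L_1(0)$, and let $H_{i-1}<s\leq H_i$. Between $L_i(-i)$ and $L_{i+1}(i)$ choose $s$ consecutive steps that include the step from $z_c$ to $z_{c+1}$. As $(z_t)$ is increasing, (2) follows from \eqref{disp} and \eqref{xi}.\qed

\section{A family of Dieudonn\'e modules}

We keep a forest of shape $m$ and the data of Proposition \ref{cycle}. Put
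\[
D=\{(s,j)\in\ZZ^2\mid1\leq s\leq g,\ \xi_m(s)\leq j<s/2\},\qquad R=\fk[[t_{s,j}\mid(s,j)\in D]].
\]

\begin{prop}\label{family}
There is a morphism $\psi:\Spec R\to\KR{y}$ with the following property. At every point of $\Spec R$, the Newton polygon is the lower convex hull of $(0,0)$, $(n,g)$ and the points
\[
(s,j),\quad(n-s,\ j+g-s),
\]
where $(s,j)$ runs through the elements of $D$ for which $t_{s,j}$ does not vanish there.
\end{prop}

\begin{proof}
Let $F=\dot y\sigma$ and $v_t=F^te_{z_0}=\pm e_{z_t}$. By Proposition \ref{cycle}(1), any $n$ consecutive $v_t$ form a basis of $L^n$, and
\[
v_{t+n}=\pm p^gv_t,\qquad\langle v_t,v_{t+g}\rangle=\pm p^{t-1}.
\]
Moreover $\langle v_t,v_{t'}\rangle=0$ unless $t'\equiv t+g\bmod n$. In particular $F$ is supersingular. By the uniformization of the supersingular locus \cite[Theorem 6.30]{RZ}, the chain $(\Lambda_i,F)$ comes from a point of $\KR{y}(\fk)$.

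We use the basis $(v_t)_{c-g<t\leq c+g}$. Its first $g$ members span a Lagrangian subspace $E$. Let $(s,j)\in D$, and put $a=a_s$ and $b=a+s$. Define $X_{s,j}$ by
\[
v_b\mapsto p^jv_a,\qquad\text{and, if $s<g$,}\qquad v_{a+g}\mapsto\pm p^{j+g-s}v_{b-g},
\]
and by zero on the other basis vectors. We choose the sign so that $X_{s,j}$ lies in the symplectic Lie algebra. This map kills $E$ and has image in $E$. By Proposition \ref{cycle}(1), both of its entries raise the index of a vector $e_i$ by $z_a+jn-z_b$. This number is positive by Proposition \ref{cycle}(2). Hence
\[
u=1+\sum_{(s,j)\in D}[t_{s,j}]X_{s,j}
\]
is an automorphism of every $W(R)\otimes\Lambda_i$ and preserves the pairing.

Take the base change to $R$ of the displays of the $(\Lambda_i,F)$, and compose their operators $F$ and $V^{-1}$ with $u$. We obtain a polarized chain of displays over $R$. At a geometric point its Frobenius is $F'=uF$ with $u\in I$, so the point has KR type $y$ and $p$-rank $0$. As $R$ is a domain, the displays and their duals are nilpotent. Zink's functor \cite{Zi} commutes with base change, and it turns the chain into a polarized chain of $p$-divisible groups. The Serre-Tate theorem now gives a morphism $\psi:\Spec R\to\calA_I$, which factors through $\KR{y}$.

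It remains to compute the slopes at a geometric point. Renumber the basis as $v_1,\ldots,v_n$, and write $uv_b=v_b+\sum_{a\leq g}\beta_{ab}v_a$ for $b>g$. Then
\[
F'v_{a-1}=v_a\ \ (2\leq a\leq g),\qquad F'v_{b-1}=v_b+\sum_a\beta_{ab}v_a\ \ (g<b\leq n),
\]
and $F'v_n=\pm p^gv_1$. So $v_1$ is a cyclic vector, and
\[
(F')^nv_1=\pm p^gv_1+\sum_{a\leq g<b}\sigma^{n+1-b}(\beta_{ab})\,(F')^{n-(b-a)}v_1 .
\]
If a cyclic vector of an $n$-dimensional isocrystal satisfies a relation $(F')^nv=\sum_{s=1}^n\gamma_s(F')^{n-s}v$, then the Newton polygon is the lower convex hull of $(0,0)$ and the points $(s,\ord_p\gamma_s)$; see \cite[Chapter IV]{De} and \cite[Section 2]{Oo2}. In our case each difference $b-a$ comes from at most one entry $\beta_{ab}$. For $s\leq g$ we find that $\ord_p\gamma_s$ is the least $j$ with $t_{s,j}\neq0$. For $s<g$ we find $\ord_p\gamma_{n-s}=\ord_p\gamma_s+g-s$. This is the assertion.
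\end{proof}

\section{Components of the Newton strata}\label{seccomp}

The following statement implies Theorem \ref{thmB}.

\begin{thm}\label{main}
Let $x$ be attached to a forest of shape $m$, and let $\zeta\geq\xi_m$. Then $\calN_\zeta$ has an irreducible component of dimension $d(\zeta)+\sum m_t^2$ whose generic point lies in $\KR{x}$.
\end{thm}

\begin{proof}
Put $e=d(\xi_m)-d(\zeta)$. Choose a chain $y=y_0<y_1<\cdots<y_M=x$ in which the length grows by $1$ at each step. By Proposition \ref{forest}(3) and Lemma \ref{purity} we have:
\begin{itemize}
\item[$(*)$] If $X$ is locally closed in $\overline{\KR{x}}$ and equi-dimensional, then every component of $X\cap\calN_\zeta$ has dimension at least $\dim X-e$.
\end{itemize}
We show by induction on $i$ that $\KR{y_i}\cap\calN_\zeta$ has a component of dimension $\ell(y_i)-e$.

Let $i=0$, and let $Y\subset\KR{y}$ be the closed subset where the polygon is $\geq\zeta$. By Proposition \ref{family}, the set $\psi^{-1}(Y)$ is defined by the vanishing of the $t_{s,j}$ with $j<\zeta(s)$. There are exactly $e$ of these variables. At the generic point of $\psi^{-1}(Y)$ the polygon equals $\zeta$, because every break point $(s,j)$ of $\zeta$ with $0<s\leq g$ belongs to $D$.

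Let $Z$ be a component of $Y$ that contains the image of $\psi^{-1}(Y)$. Its generic polygon is $\zeta$. Since $\KR{y}$ is smooth, the graph of $\psi$ is defined by $\ell(y)$ equations in the completed product. Krull's principal ideal theorem gives
\[
\dim R-e=\dim\psi^{-1}(Z)\geq\dim R+\dim Z-\ell(y).
\]
So $\dim Z\leq\ell(y)-e$. By $(*)$, the component $Z\cap\calN_\zeta$ has the required dimension.

Suppose the claim holds for $i<M$. Choose a closed point $P$ at which $\KR{y_i}\cap\calN_\zeta$ has local dimension $\ell(y_i)-e$. The variety $X=\KR{y_i}\cup\KR{y_{i+1}}$ is smooth by Proposition \ref{KRprop}(3), so $\KR{y_i}$ is a Cartier divisor in it. Hence a component of $X\cap\calN_\zeta$ through $P$ has dimension at most $\ell(y_i)-e+1$. By $(*)$ its dimension is exactly $\ell(y_{i+1})-e$. It is therefore not contained in $\KR{y_i}$, and its intersection with $\KR{y_{i+1}}$ proves the claim for $i+1$.

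For $i=M$ we get a component of $\KR{x}\cap\calN_\zeta$ of dimension $\ell(x)-e$. By Proposition \ref{forest}(2) this number is $d(\zeta)+\sum m_t^2$. By Proposition \ref{forest}(1), the set $\KR{x}\cap\calN_\zeta$ is open in $\calN_\zeta$. So the closure of our component in $\calN_\zeta$ is a component of $\calN_\zeta$.
\end{proof}

\section{The smallest components}\label{secmin}

\begin{lem}\label{excess}
Let $g\geq3$, and let $X$ be an irreducible component of $\calA_I^{(0)}$ with generic Newton polygon $\xi$. Then $\dim X\geq d(\xi)+1$.
\end{lem}

\begin{proof}
Purity for the $p$-rank gives $\dim X\geq g(g+1)/2-g=\binom g2$. This suffices unless $\xi=\xi_{(1)}$, which we now assume. The generic point of $X$ lies in $\KR{x}$ for a maximal element $x$ of $\Admn$, and we have to show that $\ell(x)\geq\binom g2+1$.

Call $i\in\ZZ$ \emph{tied} if $x(i)=i+1$ or $x(i+1)=i+n$. By \eqref{sym}, $i$ is tied if and only if $-i$ is. If $0\leq i\leq g$ is not tied, then $s_ix$ and $xs_i$ still satisfy the strict inequalities defining $\Admn$. By maximality both are then smaller than $x$.

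If $0$ is tied, \eqref{sym} gives $x(0)=1$ and $x(1)=n$. Then $x(1)\neq2$ and $x(2)\neq n+1=x(n)$, so $1$ is not tied. In the same way, $g-1$ and $g$ are not both tied. As $g\geq3$, we obtain a set $J$ of two simple reflections which shorten $x$ on both sides. They generate a finite group, whose longest element $w_J$ has length at least $2$.

Write $x=x'w_J$ with $\ell(x')=\ell(x)-\ell(w_J)$. Let $P_J$ be the parahoric subgroup of $J$, and let $C_f$ denote the union of the $I\dot f'I$ with $f'\leq f$. Then $C_x=C_{x'}P_J$ and $P_JC_x=C_x$. For $b\in I\dot xI$ and $q\geq1$ it follows that
\[
b\,\sigma(b)\cdots\sigma^{q-1}(b)\in C_x^{\,q}=C_{x'}^{\,q-1}C_x .
\]
So this product lies in a double coset of length at most $q\ell(x')+\ell(w_J)$. By the Dieudonn\'e-Manin classification, that length is $q\langle2\rho,\nu\rangle+O(1)$. Here $\nu$ is the dominant Newton point of $b$, and $2\rho$ is the sum of the positive roots. Taking $b$ with polygon $\xi_{(1)}$, we get
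\[
\ell(x)-2\geq\ell(x')\geq\binom{g+1}2\Bigl(1-\frac2g\Bigr)=\binom g2-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
A component $Z$ of $\calN_\zeta$ is a component of $X\cap\calN_\zeta$ for some component $X$ of $\calA_I^{(0)}$. Lemmas \ref{purity} and \ref{excess} give $\dim Z\geq d(\zeta)+1$. This bound is attained by Theorem \ref{thmB} with $m=(1)$.
\end{proof}

\section{The supersingular locus}\label{secss}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) This is Theorem \ref{thmC} for the supersingular polygon.

(2) Let $d$ be in the given range and put $E=d-\lfloor g^2/4\rfloor$. Then $1\leq E\leq(g^2+1)/4-2g^{3/2}$, which forces $g>64$. We have
\[
\Bigl(\frac{g-1}2-2\sqrt g\Bigr)^2=\frac{g^2+1}4-2g^{3/2}+\frac{7g}2+2\sqrt g\geq E,
\]
so $m_1=\lfloor\sqrt E\rfloor$ satisfies $1\leq m_1\leq(g-1)/2-2\sqrt g$. The remainder $E-m_1^2$ is at most $2m_1\leq g$. By Lagrange's theorem it equals $m_2^2+\cdots+m_5^2$ with integers $m_t\geq0$, and the Cauchy-Schwarz inequality gives $m_2+\cdots+m_5\leq2\sqrt g$. Thus $E=\sum m_t^2$ with $\sum m_t\leq g/2$, and Theorem \ref{thmB} applies. The count of dimensions follows from this, from (1) and from the bound $\dim\calS_I\leq g^2/2$ of \cite{GY2}.

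(3) Different forests give different elements $x$, and prime-to-$p$ Hecke correspondences preserve the KR strata. By Theorem \ref{main} there are at least as many orbits as forests. A forest of height $1$ is a composition of $g$ into parts $\geq2$, with two colours for each part $\geq3$. The generating function of these is
\[
\Bigl(1-T^2-\frac{2T^3}{1-T}\Bigr)^{-1}=\frac{1-T}{1-T-T^2-T^3}.
\]
Its coefficients are positive for $g\geq2$ and grow like a constant times $\alpha^g$, where $\alpha=1.839\ldots$ is the real root of $\alpha^3=\alpha^2+\alpha+1$.
\end{proof}

\begin{remark}
The partition $m=(\lfloor g/2\rfloor)$ gives the dimension $g^2/2$ for even $g$ and $g(g-1)/2$ for odd $g$. These are the lower bounds for $\dim\calS_I$ found by G\"ortz and Yu.
\end{remark}

\begin{remark}
For $g=3$ we have $\dim\calS_I=3$ by \cite{Ha}. Theorem \ref{thmA}(1) then shows that $\calS_I$ is equi-dimensional in this case. So $g=3$ has to be excluded from the statement in \cite[Section 2.1]{Ha} that equi-dimensionality fails for all $g\geq2$. It does fail for all $g\geq4$, as the partitions $(1)$ and $(2)$ show.
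\end{remark}

\end{document}
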